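# Superfluid fraction of droplet-superfluid compounds: a bound for all ring sizes and the exact large-ring limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Bose-Bose mixture with unequal populations on a ring can form a droplet immersed in a condensate of excess atoms. Simulations by Nilsson Tengstrand and Reimann indicated that the superfluid fraction $f$ of this compound exceeds the excess fraction $P=(N_2-N_1)/N$ and is close to the fraction of atoms that carry a vortex. We treat both statements analytically in the same extended Gross-Pitaevskii theory. For every ring size we prove $f>P$, with an explicit lower bound, once the excess density passes a threshold that is optimal within a factor $9/4$. For large rings we obtain $f$ in closed form and prove that the yrast line consists of parabolas whose vortex fraction is exactly $f$. We also find that $f>P$ is not universal: in large rings the inequality is reversed below a sharp imbalance.

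---

Quantum fluctuations can bind a weakly interacting mixture of two Bose gases into a liquid [1,2], and droplets of this liquid have been observed in potassium [3]. The liquid accepts only a small population imbalance [1,4], and the remaining majority atoms form a gas around it [5]. Nilsson Tengstrand and Reimann [6] studied this situation numerically on a ring and found two regularities. The non-classical rotational inertia (NCRI) fraction $f$ was larger than the fraction $P$ of excess atoms. The lowest energy at fixed angular momentum, the yrast line, followed a two-fluid model with a vortex-carrying fraction $f_v\approx f$.

Later work has computed profiles and collective modes of imbalanced one-dimensional droplets [7,8], and zero-temperature liquid-gas coexistence has been predicted for three-dimensional mixtures [9,10]. Leggett's formula for $f$ [11] is known to be exact in one-dimensional Gross-Pitaevskii theory [12–14]. The two-fluid parabolas [15] have been derived for a rigidly rotating density profile [16]. These formulas take the profile as input. They do not say whether $f$ exceeds $P$, or whether another state has lower energy at the same angular momentum. The dispersion relation of an imbalanced droplet on a ring is also listed as an open question in Ref. [17].

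In this Letter we answer these questions for the model of Ref. [6]. We first prove a lower bound on $f$ for rings of any size. We then solve the large-ring limit, which shows how sharp the bound is and where $f>P$ fails. Finally we determine the large-ring yrast line. The proofs are given in the appendices.

With $\hbar$, the atomic mass and the ring radius set to one, the interaction energy density is [2]

$$
\mathcal E=\frac g2(n_1^2+n_2^2)-(1-\lambda)g\,n_1n_2-\frac{2g^{3/2}}{3\pi}(n_1+n_2)^{3/2},
\tag{1}
$$

where $\lambda=(g+g_{12})/g$. We assume $0<\lambda\le1$ and $N_2>N_1>0$; the physical regime is $\lambda\ll1$. From now on densities are measured in units of $g/(\pi^2\lambda^2)$ and lengths in units of $\pi\sqrt\lambda/g$. The ring then has length $L=2g/\sqrt\lambda$. With $n_i=|\psi_i|^2$, $n=n_1+n_2$ and $m=n_2-n_1$, the energy becomes

$$
E=\int_0^L\Big[\tfrac12|\psi_1'|^2+\tfrac12|\psi_2'|^2+W\Big]dx,\qquad W=\frac J2m^2+V(n),
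\tag{2}
$$

$$
V(n)=\frac{n^2}{4}-\frac23n^{3/2},\qquad J=\frac1\lambda-\frac12 .
$$

Averages over the ring are written $\langle\cdot\rangle$ or with a bar. Thus $\bar n=\pi\lambda^2N/(2g)$ and $P=\bar m/\bar n$. A ground state is a global minimizer of $E$ at fixed particle numbers, and $E_0$ is its energy. Its NCRI fraction is given by Leggett's formula (Appendix A),

$$
f=\frac{\rho_1+\rho_2}{\bar n},\qquad \rho_i=\langle 1/n_i\rangle^{-1}.
\tag{3}
$$

Our first result holds at every $L$ (Appendix B). *Suppose that $J\bar m\ge1$, or in the original units*

$$
N_2-N_1\ge\frac{4g}{\pi\lambda(2-\lambda)} .
\tag{4}
$$

*Then every ground state has $f>P$. It is either uniform, with $f=1$, or it satisfies*

$$
f>P+\Big(P-\frac1{J\bar n}\Big)\frac{\bar n_1}{M-\bar n_1},
\tag{5}
$$

*where $M>\bar n_1$ is given by*

$$
M=\frac12\Big[S\big(\sqrt{\bar m-1/J}\big)^2+\bar m+\frac1{2J}\Big],\qquad S(r)=\frac23\big(1+\sqrt{1+3r}\big)-r .
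\tag{6}
$$

The mechanism is that a maximum principle keeps the excess density $m$ nearly flat. The majority density is then approximately $\bar m+n_1(x)$, whose harmonic mean exceeds $\bar m$. The proof shows that the deviation from flatness cannot undo this gain.

For the parameters $g=1.5$, $\lambda=0.01$, $N=5000$ of Ref. [6], condition (4) requires only 96 excess atoms. Inserting these parameters in Eq. (5) and rounding down gives the following values.

| $N_2/N_1$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $P$ | 0.33 | 0.50 | 0.60 | 0.67 |
| Lower bound (5) | 0.41 | 0.58 | 0.67 | 0.73 |
| Numerical $f$ of Ref. [6] | 0.47 | 0.63 | 0.72 | 0.78 |

We next let $L\to\infty$ at fixed $\lambda$, $\bar n_1$ and $\bar n_2$. The compound then consists of a gas with densities $(n_1,n_2)=(0,b^2)$ and a liquid with densities $(A,B)$. The coexistence conditions can be solved exactly (Appendix C). With $a=2/(2-\lambda)$, the coexisting pairs are

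$$
\begin{aligned}
b&=1-4u+3au^2, & s&=1+2u-3au^2,\\
A&=6u(1-au)^2, & B&=s^2-A,
\end{aligned}
\qquad 0<u<u_0=\frac{2-\sqrt a}{3a}.
\tag{7}
$$

The excess density in the liquid is larger than that in the gas by

$$
\Delta=B-A-b^2=u(s-b)/J>0 .
$$

We call the *compound region* the set of mean densities that lie on one of the tie lines

$$
(\bar n_1,\bar n_2)=\theta\,(A,B)+(1-\theta)\,(0,b^2),\qquad 0<\theta<1 .
\tag{8}
$$

Each of its points has a unique $(u,\theta)$, and $\theta$ is the part of the ring filled by liquid.

Our second result is the following (Appendices C and D). *In the compound region, the NCRI fraction of any sequence of ground states converges to*

$$
f_\infty=\frac1{\bar n}\Big[\frac\theta B+\frac{1-\theta}{b^2}\Big]^{-1}.
\tag{9}
$$

*At all other mean densities, apart from the limiting tie line $u=u_0$, either the ground state is uniform for every $L$, or a finite part of the ring empties and $f\to0$.*

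To compare $f_\infty$ with $P$, put $\zeta=\theta(1-b^2/B)\in(0,1)$. Then $\bar nf_\infty=b^2/(1-\zeta)$ and $\bar m=b^2+\theta\Delta=b^2+\zeta m_*$, where $m_*=\Delta B/(B-b^2)$. Therefore

$$
f_\infty-P=\frac{\bar m-m_*}{\bar n}\,\frac{\zeta}{1-\zeta},\qquad
m_*=\frac{uB}{J\,[1-(2-a)u]} .
\tag{10}
$$

*Thus $f_\infty>P$ if and only if $\bar m>m_*$.* Two effects compete here. The backflow noticed in Ref. [6] always raises $f_\infty$ above the share $b^2/\bar n$ of the background. The liquid, however, absorbs excess atoms, so that $b^2<\bar m$. At small imbalance the second effect wins.

Two limits show how sharp the first result is. First let $\lambda\to0$ at fixed mean densities. At $a=1$ one has $s=S(b)$ and $\Delta=0$, and the map $(u,\theta)\mapsto(\bar n_1,\bar m)$ has nonzero Jacobian. By the implicit function theorem,

$$
f_\infty\to\frac{P}{1-\bar n_1/B_0},\qquad B_0=\tfrac12\big[S(\sqrt{\bar m})^2+\bar m\big],
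\tag{11}
$$

whenever $0<\bar m<1$ and $\bar n_2<B_0$. This is also the limit of the right side of Eq. (5), so the bound is asymptotically exact.

Second, let $\lambda\to0$ with $\theta$ and $\gamma=Jb^2>0$ fixed. Then $u\to1/3$ and $B\to8/9$, which gives

$$
Jm_*\to\frac49,\qquad J\bar m\to\gamma+\frac{4\theta}9,\qquad
\frac{f_\infty}{P}\to\frac{\gamma}{(1-\theta)(\gamma+4\theta/9)} .
\tag{12}
$$

The last ratio is below one exactly when $\gamma+4\theta/9<4/9$, and it can be arbitrarily small. Hence the condition $J\bar m\ge1$ cannot be replaced by $J\bar m\ge C$ for any $C<4/9$. In the original units the gas density in this limit is of order $g/\lambda\gg g$, so the reversal occurs where the gas is weakly interacting.

We turn to rotation. Let $k=2\pi/L$, and let $E(\ell)$ be the lowest energy at total momentum $\bar nLk\ell$, so that $\ell$ is the angular momentum per atom. Our third result is proved in Appendix E. *In the compound region, for every real $\ell$,*

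$$
\lim_{L\to\infty}\frac{E(\ell)-E_0}{\bar nLk^2}
=\min_{w\in\mathbb Z}\frac12\Big[\frac{(\ell-f_\infty w)^2}{1-f_\infty}+f_\infty w^2\Big].
\tag{13}
$$

The left side is the excitation energy per atom in the original units. The right side is the two-fluid expression of Ref. [6] with $f_v=f_\infty$. The minimization defining $E(\ell)$ runs over all states, including those with deformed densities, dark solitons, or different circulations in the two components. The yrast criterion of Ref. [6] for a current with $w\ge1$ quanta, $f_v>1-1/(2w)$, thereby becomes an explicit condition on the mean densities.

In conclusion, the inequality $f>P$ holds on every ring above the imbalance (4), and in large rings it is reversed below the threshold (10). In large rings the superfluid and vortex fractions coincide and are given by Eq. (9). These results concern the functional (2), not the underlying many-body problem. Near $u=u_0$ the gas density is of order $g$, and the functional itself is then unreliable. We have not determined the best constant between $4/9$ and $1$ that works for all ring sizes, nor the finite-size corrections to Eq. (9).

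## Appendix A: Ground States and Leggett's Formula

Since $W$ grows quadratically, ground states exist in $H^1$ by the direct method. Taking moduli does not raise $E$, so the moduli of a ground state solve

$$
\psi_i''=2U_i\psi_i,\qquad U_{2,1}=V'(n)-\mu\pm(Jm-h),
\tag{A1}
$$

with Lagrange multipliers $\mu$ and $h$. Primes on $V$ denote derivatives with respect to $n$. A nonnegative solution with a zero would vanish identically. The moduli are therefore positive and smooth, and minimality forces constant phases. We take $\psi_i>0$.

*The majority dominates everywhere.* The function $\chi=\ln(\psi_2/\psi_1)$ obeys

$$
(\psi_1\psi_2\chi')'=4\psi_1\psi_2(Jm-h).
$$

At its maximum, $m>0$ because $N_2>N_1$, and $Jm\le h$. Hence $h>0$. At its minimum, $Jm\ge h>0$. Thus $n_2>n_1$ on the whole ring.

*The profiles may be taken monotone.* For $\lambda\le1$,

$$
\frac{\partial^2W}{\partial n_1\partial n_2}=1-\frac1\lambda-\frac1{2\sqrt n}<0 .
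\tag{A2}
$$

Write $W(n_1,n_2)-W(n_1,0)-W(0,n_2)$ as the double integral of this derivative. The coupling energy is then a negatively weighted integral of the lengths of the sets $\{n_1>t_1\}\cap\{n_2>t_2\}$. Symmetric decreasing rearrangement of both components maximizes these lengths, and by the Pólya–Szegő inequality on the circle it does not raise the kinetic energy [18]. The rearranged pair is thus a ground state with the same $\rho_i$. To bound $f$ we may assume that both $\psi_i$ are even and nonincreasing on $[0,L/2]$.

*Leggett's formula.* We repeat the standard argument [11–13]. Let $\phi_i$ be the phases and $\Pi_i=\int n_i\phi_i'\,dx$ the momenta. The NCRI fraction is the limit of $1-(\Pi_1+\Pi_2)/(\bar nLc)$ as $c\to0$, evaluated on minimizers of $E-c(\Pi_1+\Pi_2)$.

These minimizers are bounded in $H^1$, so along subsequences they converge uniformly to a ground state. For small $c$ they therefore have no zeros and no winding. The continuity equation makes $n_i(\phi_i'-c)$ constant, and $\langle\phi_i'\rangle=0$ fixes the constant to be $-c\rho_i$. Hence $\Pi_i=cL(\bar n_i-\rho_i)$, which gives Eq. (3). If the ground state is not unique, every limiting value is given by Eq. (3) for some ground state.

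## Appendix B: Bound for All Ring Sizes

Consider a nonuniform monotone ground state with $J\bar m\ge1$. Put

$$
n_+=n(0),\qquad n_-=n(L/2)<n_+,\qquad v=V'(n_-),\qquad q_i=\psi_i'/\psi_i .
$$

*Step 1: the extremal points.* We have $U_i(0)\le0\le U_i(L/2)$. Adding the two components gives $V'(n_+)\le\mu\le v$. The function $V'(n)=n/2-\sqrt n$ is convex, is at least $-1/2$, and increases strictly for $n\ge1$. It follows that $n_-<1$ and

$$
-\tfrac12\le\mu\le v<0,\qquad V'(n(x))\le v .
\tag{B1}
$$

Define $\beta=(\mu+h-v)/J$, so that

$$
U_2=J(m-\beta)-[v-V'(n)] .
\tag{B2}
$$

The signs of $U_2$ at $L/2$ and at $0$ give

$$
\beta\le m(L/2)<\min n_2,\qquad m(0)\le\beta+\frac1{2J}.
\tag{B3}
$$

*Step 2: a maximum principle for $m$.* The sum $Q=q_1+q_2$ satisfies $Q'=4(V'-\mu)-q_1^2-q_2^2$. Evaluating this at a maximum of $Q^2$, and using $Q^2\le2(q_1^2+q_2^2)$, shows that $Q^2\le8(v-\mu)$ everywhere.

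Equation (A1) also gives

$$
m''=2(n_2q_2^2-n_1q_1^2)+4m(V'-\mu)+4n(Jm-h).
$$

At a maximum of $m$ we have $n_1q_1=n_2q_2$, so $q_1=Qn_2/n$ and $q_2=Qn_1/n$. With $t=m/n\in(0,1)$, the condition $m''\le0$ becomes

$$
Jm-h\le t(1-t^2)\frac{Q^2}8+t(\mu-V')\le\frac{v-\mu}2+\Big(\mu+\frac12\Big).
$$

By Eq. (B1), on the whole ring

$$
v-\mu+Jm-h\le\tfrac32\big(v+\tfrac12\big)\le\tfrac34 .
\tag{B4}
$$

*Step 3: a pointwise estimate.* Let

$$
H=n_2\,[v-V'(n)]+\tfrac12(\psi_2')^2\ge0 .
$$

This function is even and vanishes at $x=\pm L/2$. Since $\psi_2'\psi_2''=U_2n_2'$,

$$
H'=(v-\mu+Jm-h)\,n_2'-n_2V''(n)\,n' .
$$

On $[-L/2,0]$ both $n_2'$ and $n'$ are nonnegative. Moreover $-n_2V''(n)=(n_2/n)(\sqrt n-n)/2\le1/8$. Integrating from $-L/2$, with Eq. (B4) and $n-n_-\le n_2-\min n_2+n_1$, we obtain

$$
\frac H{n_2}\le\frac78\Big(1-\frac{\min n_2}{n_2}\Big)+\frac18\,\frac{n_1}{n_2}<1 .
\tag{B5}
$$

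*Step 4: two averages.* Integration by parts gives

$$
\langle U_2\rangle=\tfrac12\langle q_2^2\rangle,\qquad
\langle U_2/n_2\rangle=\tfrac32\langle q_2^2/n_2\rangle\ge0 .
$$

By Eq. (B2), the first identity reads $J(\bar m-\beta)=\langle H/n_2\rangle$. Together with Eq. (B5) it implies

$$
0\le\bar m-1/J<\beta\le\bar m .
\tag{B6}
$$

Put $Z=1-\beta/\rho_2=\langle1-\beta/n_2\rangle$, which lies in $(0,1)$. Since $U_2\le J(n_2-\beta-n_1)$, the second identity gives $\langle n_1/n_2\rangle\le Z$. Averaging Eq. (B5) and using $\beta<\min n_2$ now yields $J(\bar m-\beta)<Z$. Therefore

$$
\rho_2=\frac\beta{1-Z}>\bar m+\Big(\bar m-\frac1J\Big)\frac Z{1-Z}.
\tag{B7}
$$

This already proves $f>P$.

*Step 5: the peak density.* We use the identity

$$
T(r,s)\equiv V(r^2)-V(s^2)-V'(s^2)(r^2-s^2)=(r-s)^2\Big[\frac{(r+s)^2}4-\frac{s+2r}3\Big].
\tag{B8}
$$

Let $r_\pm=\sqrt{n_\pm}$ and $\delta=\mu-V'(n_+)$. Then $0\le\delta\le v-V'(n_+)\le r_+-r_-$, and $U_i(0)\le0$ gives $|Jm(0)-h|\le\delta$.

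Equation (A1) has the first integral

$$
\tfrac12(\psi_1')^2+\tfrac12(\psi_2')^2-\frac{(Jm-h)^2}{2J}-V(n)+\mu n .
$$

Equating its values at $0$ and $L/2$, where the derivatives vanish, gives

$$
T(r_-,r_+)\le\frac{\delta^2}{2J}-\delta\,(n_+-n_-)\le\delta\,(r_+-r_-)\Big[\frac1{2J}-r_+-r_-\Big].
$$

If $r_+\ge1$, the right side is nonpositive because $2J\ge1$, and Eq. (B8) gives $r_+\le S(r_-)$. If $r_+<1$, the same inequality holds because $S$ is decreasing and $S(1)=1$.

Now $n_->\beta>\bar m-1/J$. With Eqs. (B3) and (B6) we find

$$
\max n_2=\tfrac12[n_++m(0)]\le M .
$$

Hence $Z\ge(\bar n_2-\beta)/M\ge\bar n_1/M$. Inserting this in Eq. (B7) and using $f>\rho_2/\bar n$ proves Eq. (5).

## Appendix C: Coexisting Phases

Since $W$ is continuous and superlinear, its convex envelope has a supporting plane at $(\bar n_1,\bar n_2)$. That is, there are constants $\mu,h,p$ such that

$$
\Phi=W-\mu n-hm+p\ge0
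$$

for all $n_1,n_2\ge0$, and the mean densities are a convex combination of zeros of $\Phi$.

*Possible zeros.* At fixed $n$, $\Phi$ is strictly convex in $m\in[-n,n]$. As $\bar m>0$, we must have $h>0$, and all zeros have $m=\min(n,h/J)$. Along this curve

$$
d\Phi/dn=V'(n)-\mu+\min(Jn-h,0).
$$

On each of the ranges $n\le h/J$ and $n>h/J$ this is a convex quadratic in $\sqrt n$, and a minimum can occur only at its larger root. There are thus at most three zeros: the vacuum, one gas $(0,b^2)$, and one liquid with $n=s^2>h/J=m$.

The liquid has positive weight because $\bar n_1>0$. This leaves three cases.

1. The mean densities equal those of the liquid. The uniform state then minimizes both the kinetic energy and $\int\Phi\,dx$, and every ground state is uniform.
2. The vacuum has positive weight.
3. The mean densities lie strictly between the gas and the liquid.

*Solving the coexistence conditions.* In the third case $\mu=V'(s^2)$ and

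$$
\Phi=\frac J2\Big(m-\frac hJ\Big)^2+T(\sqrt n,s).
\tag{C1}
$$

With $\Delta=h/J-b^2$, the conditions for a double zero of $\Phi(0,n_2)$ at $n_2=b^2$ are

$$
J\Delta=V'(b^2)-V'(s^2),\qquad \frac J2\Delta^2+T(b,s)=0 .
\tag{C2}
$$

Put $u=1-(s+b)/2$. The first equation is $J\Delta=u(s-b)$. Dividing the second by $(s-b)^2$ gives

$$
\frac{u^2}{2J}+(1-u)^2-\frac{2(1-u)+b}3=0,
$$

which is linear in $b$. Since $1+1/(2J)=a$, this gives the expressions for $b$ and $s$ in Eq. (7). It also gives $s-b=6u(1-au)$ and $A=(s^2-h/J)/2=(s-b)(1-au)$. Note that $B-b^2=(s-b)[1-(2-a)u]$.

The requirement $s>b$ means $0<u<1/a$. On this interval $b$ is convex and runs from $1$ to $\lambda/2$. It therefore exceeds $2\lambda/3$ precisely for $u<u_0$.

On the axis $n_1=0$, $\Phi$ is a quartic in $r=\sqrt{n_2}$. Its leading terms are $r^4/(2\lambda)-2r^3/3$, it has no linear term, and it has a double zero at $b$. These properties fix it:

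$$
\Phi(0,r^2)=(r-b)^2\Big[\frac{r^2}{2\lambda}+\Big(\frac b{2\lambda}-\frac13\Big)(2r+b)\Big].
\tag{C3}
$$

The condition $\Phi(0,0)\ge0$ thus requires $u\le u_0$.

*Sufficiency.* Conversely, let $0<u<u_0$ and define $\Phi$ by Eqs. (7) and (C1), with $h=J(B-A)$. For $n\le h/J$ the minimum over $m$ lies on the axis, where Eq. (C3) is positive except at the gas.

For $n\ge h/J$, consider the bracket in Eq. (B8), a convex quadratic in $r=\sqrt n$. It is negative at $r=b$ by Eq. (C2). It is positive at $r=\sqrt{h/J}>b$ by Eqs. (C1) and (C3). It is therefore positive for all larger $r$.

Hence $\Phi\ge0$, and its only zeros are the gas and the liquid. If two tie lines crossed, both planes would touch the envelope at the crossing, and each $\Phi$ would vanish at the endpoints of the other line. So $(u,\theta)$ is unique.

## Appendix D: Large-Ring Limit

At fixed particle numbers, $E$ differs by a constant from

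$$
G[\psi_1,\psi_2]=\int\Big[\tfrac12|\psi_1'|^2+\tfrac12|\psi_2'|^2+\Phi\Big]dx .
$$

We show that in the compound region *any* sequence of states with $E-E_0\to0$ satisfies

$$
\liminf_{L\to\infty}\,\min_x n_2\ge b^2,\qquad \rho_2\to\bar nf_\infty .
\tag{D1}
$$

We may replace the states by their moduli. The use of a minimal interface energy follows the gradient theory of phase transitions [19].

*Upper bound.* Let $\tau$ be the infimum of $G$ over nonnegative profiles that join the gas to the liquid on a finite interval of any length. Take a nearly optimal profile and its mirror image, and fill the rest of the ring with liquid and gas in the proportion $\theta:(1-\theta)$.

The particle numbers are then wrong by $O(1)$. Correct them by adding tent functions of height $O(1/L)$ to the two densities on the liquid plateau. Since $\Phi$ is smooth and stationary at the liquid, this costs $O(1/L)$. Our sequence therefore has $G\le2\tau+o(1)$.

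*Volume fractions.* Outside $\epsilon$-neighborhoods of its zeros, $\Phi\ge C_\epsilon(1+n)$ with $C_\epsilon>0$. The part of the ring where the densities lie outside these neighborhoods thus has bounded length and bounded particle content. Letting $L\to\infty$ and then $\epsilon\to0$, the constraint on $\bar n_1$ shows that the liquid and the gas occupy the fractions $\theta$ and $1-\theta$.

*Absence of dips.* Volume fractions alone do not control $\rho_2$, since one narrow dip could make it vanish. By Eq. (A2), $\Phi(n_1,n_2)-\Phi(0,n_2)$ is nonincreasing in $n_2$. As $\Phi(0,b^2)=0$, we have

$$
\Phi(n_1,n_2)\ge\Phi(n_1,b^2)+\Phi(0,n_2)\qquad\text{for } n_2\le b^2 .
$$

The kinetic energy splits exactly under truncation at $b$, so

$$
G[\psi_1,\psi_2]\ge G[\psi_1,\max(\psi_2,b)]+G[0,\min(\psi_2,b)] .
\tag{D2}
$$

The first profile on the right passes within $o(1)$ of both the gas and the liquid. Cut the ring at two such points, and extend both arcs to the exact phases by linear pieces of unit length, at cost $o(1)$. This shows that the first term is at least $2\tau-o(1)$. The second term must then be $o(1)$.

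If $\min\psi_2<b$, the inequality $\frac12(\psi')^2+\Phi\ge\sqrt{2\Phi}\,|\psi'|$ bounds the second term from below by

$$
\int_{\min\psi_2}^{b}\sqrt{2\Phi(0,r^2)}\,dr .
$$

The integrand is positive on $[0,b)$ by Eq. (C3), which proves the first part of Eq. (D1).

Now $1/n_2$ is bounded, and the volume fractions give $\langle1/n_2\rangle\to\theta/B+(1-\theta)/b^2$. This is the second part of Eq. (D1). For ground states we also have $\rho_1\to0$, because $n_1$ tends to zero on a fraction $1-\theta$ of the ring. Equation (9) follows.

*The case with vacuum.* If the vacuum has positive weight, the same trial state with up to three plateaus gives $G=O(1)$. The zeros of $\Phi$ are affinely independent, so the two constraints fix all volume fractions. Both densities then tend to zero on a finite part of the ring, and $f\to0$.

## Appendix E: Yrast Line

For $0\le F<1$ define

$$
e_w(F)=\frac12\Big[\frac{(\ell-Fw)^2}{1-F}+Fw^2\Big]=\frac{\ell^2}2+\frac{F\,(\ell-w)^2}{2(1-F)} .
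$$

Its minimum over $w\in\mathbb Z$ is continuous in $F$. Note that $f_\infty\le\bar n_2/\bar n<1$.

*Upper bound.* We use the rigid-profile construction of Ref. [16]. Give a ground state the phases

$$
\phi_i'=c+\rho_i\,\frac{kw-c}{n_i},\qquad c=k\,\frac{\ell-fw}{1-f}.
$$

Both components wind $w$ times. The momentum per atom is $(1-f)c+fkw=k\ell$, and the added energy per atom is $\frac12[(1-f)c^2+fk^2w^2]$. Hence

$$
E(\ell)-E_0\le\bar nLk^2\min_we_w(f)=O(1/L).
\tag{E1}
$$

*Lower bound.* Take any states with momentum $\bar nLk\ell$ and energy within $o(1/L)$ of $E(\ell)$. By Eq. (E1) they satisfy Eq. (D1). In particular $\psi_2$ has no zeros for large $L$, and it has a winding number $w$. The moduli have energy at least $E_0$, so

$$
E-E_0\ge LK,\qquad K=\tfrac12\sum_i\langle n_i(\phi_i')^2\rangle ,
$$

where points with $n_1=0$ are omitted from the $i=1$ term. For any $c$, dropping the minority term and applying the Cauchy–Schwarz inequality gives

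$$
K-c\,\bar nk\ell+\tfrac12\bar nc^2=\tfrac12\sum_i\langle n_i(\phi_i'-c)^2\rangle\ge\tfrac12\rho_2(kw-c)^2 .
$$

Put $F=\rho_2/\bar n$ and choose $c=k(\ell-Fw)/(1-F)$. This gives $K\ge\bar nk^2e_w(F)$. By Eq. (D1), $F\to f_\infty$, so the lower bound matches Eq. (E1) and proves Eq. (13).
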